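# The sharp range of extrapolation for the Dirichlet problem for $p$-elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dindoš and Pipher showed that, on chord-arc domains, $L^q$ solvability of the Dirichlet problem for a complex elliptic operator implies $L^p$ solvability for $q\le p<p_0\frac{n-1}{n-2}$. Here $p_0$ is the endpoint of $p$-ellipticity. We prove that solvability extends to the endpoint $p_0\frac{n-1}{n-2}$ and strictly beyond it, although the operator is not $p_0$-elliptic. The result holds for systems, on every open set with Ahlfors regular boundary. It is optimal: for each prescribed $p_0$, every number larger than $p_0\frac{n-1}{n-2}$ is the exact threshold of solvability of some scalar operator in the half-space.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $D=\operatorname{diam}\partial\Omega\in(0,\infty]$, $\sigma=\mathcal H^{n-1}|_{\partial\Omega}$ and $\Delta(y,r)=B(y,r)\cap\partial\Omega$. Our only geometric assumption is Ahlfors regularity:
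$$C_0^{-1}r^{n-1}\le\sigma(\Delta(y,r))\le C_0r^{n-1}\qquad(y\in\partial\Omega,\ 0<r<D).$$

We write $\langle\cdot,\cdot\rangle$ for the *real part* of the Hermitian product. For $u:\Omega\to\mathbb C^m$ let
$$Lu=\operatorname{div}(A\nabla u)+b\nabla u .$$
The coefficients are measurable, $b$ is locally bounded in $\Omega$, and
$$\langle A(x)\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad(\xi=(\xi_1,\dots,\xi_n)\in(\mathbb C^m)^n).$$
For a unit vector $\omega\in\mathbb C^m$ put $(\Pi_\omega\xi)_j=\langle\xi_j,\omega\rangle\omega$ and
$$Q_p(x;\omega,\xi)=\langle A(x)\xi,\xi\rangle+(p-2)\langle A(x)\xi,\Pi_\omega\xi\rangle .$$
We call $A$ *$p$-elliptic* if $Q_p\ge c|\xi|^2$ for some $c>0$, a.e. $x$, and all $\omega,\xi$. For $m=1$ this is the condition of [CD, DP1], which has its origin in [CM]. For systems it is the strong $p$-ellipticity of [DLP], after the substitution $\xi\mapsto\xi-(1-2/p)\Pi_\omega\xi$. Let
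$$p_0(A)=\sup\{p:A\text{ is }p\text{-elliptic}\}\in(2,\infty].$$
The condition is open in $p$. So if $p_0<\infty$, then $A$ is not $p_0$-elliptic, and only $Q_{p_0}\ge0$ holds.

For $x\in\Omega$ and $y\in\partial\Omega$ put
$$u^\sharp(x)=\big(\operatorname{avg}_{B(x,\delta(x)/2)}|u|^2\big)^{1/2},\qquad \Gamma(y)=\{x\in\Omega:|x-y|<2\delta(x)\},\qquad Nu(y)=\sup_{\Gamma(y)}u^\sharp ,$$
with $\sup\emptyset=0$. As usual, other apertures give equivalent $L^p$ norms.

Let $\dot W_0^{1,2}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. An *energy solution* with datum $f\in C_c^\infty(\mathbb R^n;\mathbb C^m)$ is a weak solution of $Lu=0$ with $u-f\in\dot W^{1,2}_0(\Omega)$. We say that $(D)_p$ holds if each such $f$ has a unique energy solution $u_f$, and
$$\|Nu_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}.$$
The solution operator then extends to $L^p(\sigma)$ by density.

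### Previous results

For real scalar equations, extrapolation follows from the maximum principle. Recent work on domains with Ahlfors regular boundary, such as [BMP], concerns that case. Without a maximum principle, the best results I know of are the following. Each assumes $(D)_q$ and allows a small drift $b$.

* Shen [S] treats systems on Lipschitz domains. He obtains $(D)_p$ for $q\le p<2\frac{n-1}{n-2}+\varepsilon$.
* Dindoš and Pipher [DP2] treat scalar equations on chord-arc domains. They obtain $(D)_p$ for $q\le p<p_0\frac{n-1}{n-2}$, with an admissible size of $b$ that depends on $p$.
* Dindoš, Li and Pipher [DLP] obtain this half-open range for systems on Lipschitz domains. They define $p_0$ by a weaker, integral form of $p$-ellipticity. The two forms agree for scalar equations with $\operatorname{Im}A$ symmetric.

### New results

**Theorem A.** *Let $2<s<\infty$ and suppose that $Q_s\ge0$. In particular, $s=p_0(A)$ is allowed when $p_0(A)$ is finite. There are $\varepsilon,K>0$, depending only on $n,s,\lambda,\Lambda,C_0$, with the following property.*

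*Suppose that $|b|\le K/\delta$ on $\{\delta<R_0\}$, where $R_0=\infty$ if $D=\infty$, and $R_0\in(0,D]$ is arbitrary otherwise. If $(D)_q$ holds for some $q>1$, then $(D)_p$ holds whenever*
$$q\le p<s\,\frac{n-1}{n-2}+\varepsilon .$$
*For $n=2$ the range is $q\le p<\infty$.*

This contains the theorem of [DP2]; if $p_0=\infty$, take $s$ large. It adds the endpoint and an interval beyond it. For finite $p_0$, the bound on the drift is independent of $p$. No corkscrew or Harnack chain condition is needed, and systems are allowed.

**Theorem B.** *Let $n\ge3$, $2<s<\infty$ and $s\frac{n-1}{n-2}<p_*<\infty$. There is a bounded elliptic complex $n\times n$ matrix $A$, smooth and homogeneous of degree zero on $\overline{\mathbb R^n_+}\setminus\{0\}$, with $p_0(A)=s$ and the following property. For $L=\operatorname{div}A\nabla$ in $\mathbb R^n_+$ and $1<p<\infty$,*
$$(D)_p\text{ holds}\iff p<p_* .$$

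**Corollary.** *Fix $n\geq 3$ and $2<s<\infty$. Consider the scalar operators $\operatorname{div}A\nabla$ in $\mathbb R^n_+$ with $p_0(A)=s$ that satisfy some $(D)_q$, $q>1$. The finite values taken by $\sup\{p:(D)_p\text{ holds}\}$ are exactly the numbers strictly larger than $s\frac{n-1}{n-2}$.*

Thus $\varepsilon$ cannot be chosen in terms of $n,p_0,q,\Omega$ alone, however close $q$ is to $1$. Theorem B has three further consequences.

* Letting $s\downarrow2$ shows that Shen's exponent $2\frac{n-1}{n-2}$ is sharp, even for scalar equations.
* The pointwise condition implies the integral one, so the factor $\frac{n-1}{n-2}$ in [DLP] is sharp.
* Smallness of the drift cannot be dropped. In our examples $\operatorname{Im}A$ is antisymmetric. Hence $L=\operatorname{div}(\operatorname{Re}A\,\nabla)+b\nabla$ with $|b|\le C/|x|\le C/\delta$, while $p_0(\operatorname{Re}A)=\infty$.

Theorem A uses the pointwise condition, as does [DP2]. I make no endpoint claim under the integral condition alone.

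### Method

The known $L^t$ Caccioppoli inequalities degenerate as $t\uparrow s$, so Gehring's lemma does not reach the endpoint. We work instead with the nonnegative but degenerate density $|u|^{t-2}Q_s(u/|u|,\nabla u)$. On annuli centred at a boundary point, this density still controls $|u|^t$, uniformly as $t\uparrow s$. This yields a gain in boundary decay that is independent of $t$.

The argument uses Moser's logarithmic test function and Widman's hole filling. The subcritical estimates (3) and (6) below are versions of those in [DP1, FMZ, DLP]. Section 4 adapts Shen's real-variable method [S], which goes back to Caffarelli and Peral. Homogeneous singular solutions of complex equations go back to Maz'ya, Nazarov and Plamenevskii; see also [F]. The point of Section 5 is to prescribe both $p_0$ and the whole solvability interval.

## 2. Energy estimates

In Sections 2 and 3, $C$ depends only on $n,s,\lambda,\Lambda,C_0$. Constants written $C_t$ may also depend on $t$. Functions in $W_0^{1,2}(\Omega)$ are extended by zero, and $\hat x$ denotes a boundary point nearest to $x$.

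The first lemma is known. We include the proof by pointwise Hardy inequalities, due to Hajłasz and to Kinnunen and Martio.

**Lemma 1.** *If $f\in W^{1,2}_0(\Omega)$, $y\in\partial\Omega$ and $r\le 2D$, then*
$$\int_{B(y,r)}|f|^2\le Cr^2\int_{B(y,r)}|\nabla f|^2,\qquad \int_{\{\delta<D\}}\frac{|f|^2}{\delta^2}\le C\int|\nabla f|^2. \tag{1}$$

*Proof.* We may assume $f\in C_c^\infty(\Omega)$. Let $B=B(y,r)$ and let $f_B$ be the mean of $f$ on $B$. For $x\in B$,
$$|f(x)-f_B|\le C\int_B|\nabla f(z)||x-z|^{1-n}dz .$$
If $x\in\Delta(y,r)$, then $f(x)=0$, and Hölder's inequality gives
$$|f_B|^{3/2}\le Cr^{1/4}\int_B|\nabla f(z)|^{3/2}|x-z|^{5/4-n}dz .$$
Average this over $x\in\Delta(y,r)$, using $\int_{\Delta(y,r)}|x-z|^{5/4-n}d\sigma(x)\le Cr^{1/4}$. We obtain $|f_B|\le Cr(\operatorname{avg}_B|\nabla f|^{3/2})^{2/3}$. The usual Poincaré inequality now gives the first claim.

Taking $B=B(\hat x,2\delta(x))$ gives $|f(x)|\le C\delta(x)\,(M(|\nabla f|^{3/2})(x))^{2/3}$, where $M$ is the Hardy–Littlewood maximal operator. Its boundedness on $L^{4/3}$ gives the second claim. ∎

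In particular, $\dot W^{1,2}_0(\Omega)$ embeds in $W^{1,2}_{\rm loc}(\mathbb R^n)$.

Let $B_0=B(y,R)$ with $y\in\partial\Omega$ and $R\le R_0$ finite. We call $u$ a *local solution in $B_0$* if $Lu=0$ in $\Omega\cap B_0$ and $\zeta u\in W_0^{1,2}(\Omega)$ for all $\zeta\in C_c^\infty(B_0)$. Extend such a $u$ by zero, and write
$$h=|u|,\qquad E=\langle A\nabla u,\nabla u\rangle,\qquad Q=Q_s(x;u/h,\nabla u)\ge0 .$$
On $\{h=0\}$ we have $\nabla u=0$ a.e., and we set $E=Q=0$ there. Let $\chi=n/(n-1)$.

**Lemma 2.** *There is $c_*=c_*(n,s,\lambda,C_0)>0$ with the following property. Let $2\le t<s$ and suppose that*
$$|b|\le c_*(s-t)/\delta\quad\text{on }\{\delta<R_0\}. \tag{2}$$
*Let $u$ be a local solution in $B_0$. Then $h\in L^{\chi t}_{\rm loc}(B_0)$. For $0\le\zeta\in C_c^\infty(B_0)$ and $\tau>0$,*
$$\int\zeta^2\big(h^{t-2}|\nabla u|^2+h^t\delta^{-2}\big)\le C_t\int h^t|\nabla\zeta|^2, \tag{3}$$
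$$(t-2)\int\zeta^2h^{t-2}Q\le C\int\big(\zeta|\nabla\zeta|h^{t-1}|\nabla u|+h^t|\nabla\zeta|^2\big), \tag{4}$$
$$\int\zeta^2\big|\nabla\log^+(h/\tau)\big|^2\le C\int|\nabla\zeta|^2+C\tau^{-t}\int\zeta^2h^{t-2}Q . \tag{5}$$
*For every ball $B$ with $\overline{2B}\subset B_0$,*
$$\big(\operatorname{avg}_Bh^{\chi t}\big)^{1/(\chi t)}\le C_t\operatorname{avg}_{2B}h . \tag{6}$$

*Proof.* Let $\psi(h)$ be either $\min(h,\tau)^{t-2}$ or $\max(h,\tau)^{-2}$, and put $\kappa=h\psi'(h)/\psi(h)$. In the first case $\kappa=(t-2)\mathbf 1_{\{h<\tau\}}$, and in the second $\kappa=-2\cdot\mathbf 1_{\{h>\tau\}}$.

The map $z\mapsto\psi(|z|)z$ is Lipschitz and vanishes at $0$. By (1), $\zeta^2\psi(h)u$ is therefore an admissible test function. Since $\nabla(\psi u)=\psi(\nabla u+\kappa\,\Pi_{u/h}\nabla u)$ a.e.,
$$\langle A\nabla u,\nabla(\psi u)\rangle=\psi\Big[\Big(1-\frac{\kappa}{s-2}\Big)E+\frac{\kappa}{s-2}Q\Big].$$
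Here $1-\kappa/(s-2)\ge\theta$, where $\theta=\frac{s-t}{s-2}$ in the first case and $\theta=1$ in the second.

We have $|\nabla(\sqrt\psi\,h)|\le\frac s2\sqrt\psi\,|\nabla u|$. Hardy's inequality (1), applied to $\zeta\sqrt\psi\,h$, bounds the drift term by
$$c_*(s-t)\,\|\zeta\sqrt\psi\,\nabla u\|_2\,\|\zeta\sqrt\psi\,h/\delta\|_2\le C(n,s,C_0)\,c_*(s-t)\int\psi\big(\zeta^2|\nabla u|^2+h^2|\nabla\zeta|^2\big).$$
For small $c_*$ the equation thus gives, in both cases,
$$\frac{\lambda\theta}2\int\zeta^2\psi|\nabla u|^2+\frac1{s-2}\int\zeta^2\psi\kappa Q\le C\int\psi\big(\zeta|\nabla\zeta|h|\nabla u|+h^2|\nabla\zeta|^2\big). \tag{7}$$

In the second case $\psi h^2\le1$, and $h^{-2}\le\tau^{-t}h^{t-2}$ on $\{h>\tau\}$. So (7) and Young's inequality give (5).

In the first case both terms on the left of (7) are nonnegative. Dropping the first and letting $\tau\to\infty$ gives (4). Dropping the second and using Young's inequality gives
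$$\int\zeta^2\psi|\nabla u|^2+\int|\nabla(\zeta\sqrt\psi\,h)|^2\le C_t\int h^t|\nabla\zeta|^2 .$$
Apply the inequalities of Hardy and Sobolev to $\zeta\sqrt\psi\,h$ and let $\tau\to\infty$. This gives (3), and also
$$(\operatorname{avg}_Bh^{\chi t})^{1/(\chi t)}\le C_t(\operatorname{avg}_{2B}h^t)^{1/t}.$$

Condition (2) also holds for every exponent in $[2,t]$. Finitely many applications of the last estimate, starting from exponent $2$, show that $h\in L_{\rm loc}^{\chi t}$. Finally, a weak reverse Hölder inequality valid on all such balls remains valid with any smaller positive exponent on the right [IN]. This gives (6). ∎

## 3. A gain in decay that is uniform as $t\uparrow s$

Fix
$$t_0=\max\Big\{\frac{s+2}2,\ \frac{2s}{1+\chi}\Big\}\in(2,s).$$
Then $\chi t_0\ge2s-t_0>s$.

**Proposition 3.** *There is $\eta=\eta(n,s,\lambda,\Lambda,C_0)\in(0,\frac12]$, independent of $t$, with the following property. Let $t_0\le t<s$, assume (2), and let $u$ be a local solution in $B(y,R)$. Then*
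$$\operatorname{avg}_{B(y,r)}|u|^t\le C_t\Big(\frac Rr\Big)^{n-2-\eta}\operatorname{avg}_{B(y,R)}|u|^t\qquad(0<r\le R). \tag{8}$$

*Proof.* Take $y=0$. Fix $G>4$ with $(G/4)^{n-1}>C_0^2$, and put
$$r_j=G^{-j}R/2,\qquad S_j=\{r_{j+1}<|x|<r_j\},\qquad S_j^*=\{r_{j+2}<|x|<r_{j-1}\}.$$
By Ahlfors regularity there is $y_j\in\partial\Omega$ with $2r_{j+1}\le|y_j|<r_j/2$. Thus $B(y_j,r_{j+1})\subset S_j$. Define
$$a_j=r_j^{-2}\int_{S_j}h^t,\qquad \nu_j=\int_{S_j}h^{t-2}Q,\qquad \Sigma_k=\sum_{j\ge k}a_j .$$
For $j\ge1$ let $a_j^*=a_{j-1}+a_j+a_{j+1}$, define $\nu_j^*$ likewise, and put $m_j=(r_j^{2-n}a_j^*)^{1/t}$. Since $\delta(x)\le|x|$, (3) gives
$$\Sigma_0\le C_tR^{-2}\int_{B(0,3R/4)}h^t<\infty . \tag{9}$$

Cover $S_j$ by a bounded number of balls of radius comparable to $r_j$ whose fourfold dilates lie in $S_j^*$. Apply (3) and (6) on these balls with the *fixed* exponent $t_0$. By Hölder's inequality, for $j\geq1$,
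$$\big(\operatorname{avg}_{S_j}h^{\chi t_0}\big)^{1/(\chi t_0)}\le Cm_j,\qquad \operatorname{avg}_{S_j}h^{t_0-2}|\nabla u|^2\le Cr_j^{-2}m_j^{t_0}. \tag{10}$$

**Step 1: an upper bound for $\nu$.** Since $2t-t_0\le\chi t_0$, (10) gives
$$\operatorname{avg}_{S_j}h^{t-1}|\nabla u|\le\big(\operatorname{avg}_{S_j}h^{t_0-2}|\nabla u|^2\big)^{1/2}\big(\operatorname{avg}_{S_j}h^{2t-t_0}\big)^{1/2}\le Cr_j^{-1}m_j^t .$$
Use (4) with a standard cutoff equal to $1$ on $B(0,r_{j+1})$ and supported in $B(0,r_j)$. As $t-2\ge(s-2)/2$, we obtain
$$\sum_{i>j}\nu_i\le Ca_j^*\qquad(j\ge1). \tag{11}$$

**Step 2: a lower bound for $\nu$.** Let $\tau^t>r_j^{2-n}\nu_j^*$ and $g=\log^+(h/\tau)$. Use (5) with a cutoff equal to $1$ on $S_j$ and supported in $S_j^*$. This gives $\int_{S_j}|\nabla g|^2\le Cr_j^{n-2}$.

On $B(y_j,r_{j+1})$, the function $g$ agrees with an element of $W^{1,2}_0(\Omega)$. By (1), its mean over this ball is at most $C$. Poincaré's inequality on the connected annulus $S_j$ then yields $\operatorname{avg}_{S_j}g^2\le C$. Hence, for $T\ge1$,
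$$|S_j\cap\{h>e^T\tau\}|\le CT^{-2}|S_j| .$$
Put $\vartheta=1-s/(\chi t_0)>0$. On this exceptional set use Hölder's inequality and (10). We get
$$\operatorname{avg}_{S_j}h^t\le e^{sT}\tau^t+CT^{-2\vartheta}m_j^t .$$
Let $\tau^t\downarrow r_j^{2-n}\nu_j^*$. Then $a_j\le Ce^{sT}\nu_j^*+CT^{-2\vartheta}a_j^*$. Fixing $T$ large, independently of $t$, gives
$$a_j\le C\nu_j^*+\tfrac16a_j^*\qquad(j\ge1). \tag{12}$$

**Step 3: hole filling.** Let $k\ge3$. Sum (12) over $j\ge k$, and use (11) with $j=k-2$:
$$\Sigma_k\le C\sum_{i\ge k-1}\nu_i+\tfrac16a_{k-1}+\tfrac12\Sigma_k\le Ca_{k-2}^*+\tfrac12\Sigma_k .$$
The sums are finite by (9), and $a_{k-2}^*=\Sigma_{k-3}-\Sigma_k$. Therefore
$$\Sigma_k\le\frac{2C}{1+2C}\,\Sigma_{k-3},$$
with $C$ independent of $t$. It follows that $\Sigma_k\le C(r_k/R)^\eta\,\Sigma_0$ for some $\eta\in(0,\frac12]$ independent of $t$.

Since $\int_{B(0,r_k)}h^t\le r_k^2\Sigma_k$, (9) gives (8) for $r\le R/2$. The remaining values of $r$ are trivial. ∎

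## 4. Proof of Theorem A

If $n\ge3$, then $\frac{n-1-\eta}{n-2-\eta}>\frac{n-1}{n-2}$. Because $\eta$ is independent of $t$, we can fix $t\in[t_0,s)$ such that
$$P:=t\,\frac{n-1-\eta}{n-2-\eta}>s\,\frac{n-1}{n-2}.$$
Put $\varepsilon=P-s\frac{n-1}{n-2}$ and $\alpha=(n-2-\eta)/t$. If $n=2$, take $t=t_0$, $\alpha=0$ and any finite $P>t$. In both cases
$$\alpha(P-t)\le1 .$$
Set $K=c_*(s-t)$. We must prove $(D)_p$ for $q<p<P$. Constants may now depend on all these fixed exponents.

### A local estimate

Let $w\in L^2_{\rm loc}(\Omega)$. By definition,
$$w^\sharp(x)\le Nw(z)\qquad\text{for }z\in\Delta(\hat x,\delta(x)). \tag{13}$$
Consequently, for $k\in\{1,2\}$, $y\in\partial\Omega$ and $\rho\le D$,
$$\int_{B(y,\rho)\cap\Omega}|w|^k\le C\rho\int_{\Delta(y,6\rho)}(Nw)^kd\sigma . \tag{14}$$
Indeed, by Fubini's theorem the left side is at most $C\int_{B(y,2\rho)\cap\Omega}(w^\sharp)^k$. Averaging (13) in $z$ bounds this by
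$$C\int_{\Delta(y,6\rho)}Nw(z)^k\int_{|x-z|<4\rho}|x-z|^{1-n}\,dx\,d\sigma(z),$$
which gives (14).

**Lemma 4.** *Let $w\in L^2_{\rm loc}(\Omega)$ be a local solution in $B(y,20r)$. Then*
$$\big(\operatorname{avg}_{\Delta(y,r)}(Nw)^P\big)^{1/P}\le C\mathfrak m,\qquad\text{where }\ \mathfrak m=\sup_{\rho\ge r}\operatorname{avg}_{\Delta(y,\rho)}Nw .$$

*Proof.* By (6) and (14), and then by (3),
$$\operatorname{avg}_{B(y,8r)}|w|^t\le C\mathfrak m^t,\qquad \int_{B(y,4r)}|w|^t\delta^{-2}\le Cr^{n-2}\mathfrak m^t . \tag{15}$$
Let $z\in\Delta(y,r)$ and $x\in\Gamma(z)$.

Suppose first that $\delta(x)\ge r$. Then $\Delta(\hat x,\delta(x))\subset\Delta(y,5\delta(x))$, and these sets have comparable measure. So (13) gives $w^\sharp(x)\le C\mathfrak m$.

Now suppose that $\delta(x)<r$. Then $B(x,\delta(x)/2)\subset B(z,3\delta(x))$. Proposition 3 in $B(z,3r)$ and (15) give $w^\sharp(x)\le C(r/\delta(x))^\alpha\mathfrak m$. Since $\alpha(P-t)\le1$,
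$$\begin{aligned}w^\sharp(x)^P&\le C\mathfrak m^{P-t}\frac r{\delta(x)}\operatorname{avg}_{B(x,\delta(x)/2)}|w|^t\\ &\le C\mathfrak m^{P-t}\,r\int_{B(y,4r)\cap\{|x'-z|<5\delta(x')\}}\frac{|w(x')|^t}{\delta(x')^{n+1}}\,dx' .\end{aligned}$$

Take the supremum over $x$ and integrate in $z$. For fixed $x'$, the set of $z$ with $|x'-z|<5\delta(x')$ has measure at most $C\delta(x')^{n-1}$. Thus, by (15),
$$\int_{\Delta(y,r)}(Nw)^Pd\sigma\le Cr^{n-1}\mathfrak m^P+C\mathfrak m^{P-t}\,r\int_{B(y,4r)}|w|^t\delta^{-2}\le Cr^{n-1}\mathfrak m^P .\qquad∎$$

### The real-variable argument

Fix $f\in C_c^\infty(\mathbb R^n;\mathbb C^m)$. Put $F=(Nu_f)^q\in L^1(\sigma)$ and $g=|f|^q$. Let $\mathcal M$ be the uncentred maximal operator over surface balls, and let $E_\tau=\{\mathcal MF>\tau\}$.

Put $\tau_0=C_1R_0^{1-n}\|F\|_1$, which is $0$ if $R_0=\infty$, and let $\tau>\tau_0$. We have $\sigma(E_\tau)\le C\|F\|_1/\tau$. So if $C_1$ is large, the numbers
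$$\rho(y)=\operatorname{dist}(y,\partial\Omega\setminus E_\tau),\qquad y\in E_\tau,$$
are bounded and smaller than $R_0/60$. Vitali's lemma gives balls $\Delta_i=\Delta(y_i,\rho_i)$, with $\rho_i=\rho(y_i)$, that cover $E_\tau$ and satisfy $\sum\sigma(\Delta_i)\le C\sigma(E_\tau)$.

The ball $2\Delta_i$ meets $\partial\Omega\setminus E_\tau$. Hence $F$ has average at most $C\tau$ on every surface ball of radius at least $\rho_i$ that meets $\Delta_i$. For large $T$ it follows that
$$\Delta_i\cap E_{T\tau}\subset\{\mathcal M(F\mathbf 1_{3\Delta_i})>T\tau\}.$$

Let $0<\gamma\le1$, and suppose that $\mathcal Mg\le\gamma\tau$ at some point of $\Delta_i$. Choose a smooth $0\le\varphi\le1$ equal to $1$ on $B(y_i,60\rho_i)$ and supported in $B(y_i,120\rho_i)$. Put $v=u_{\varphi f}$ and $w=u_f-v$. By $(D)_q$,
$$\|Nv\|_q^q\le C\gamma\tau\,\sigma(\Delta_i).$$
The function $w$ is a local solution in $B(y_i,60\rho_i)$. Since $Nw\le Nu_f+Nv$, Lemma 4 applies with $r=3\rho_i$ and $\mathfrak m\le C\tau^{1/q}$.

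Now $F\le C(Nv)^q+C(Nw)^q$. The weak $(1,1)$ and strong $(P/q,P/q)$ bounds for $\mathcal M$ give
$$\sigma(\Delta_i\cap E_{T\tau})\le C\big(\gamma/T+T^{-P/q}\big)\sigma(\Delta_i).$$
Summing over $i$, we find for all $\tau>\tau_0$ that
$$\sigma(E_{T\tau})\le C\big(\gamma/T+T^{-P/q}\big)\sigma(E_\tau)+\sigma\{\mathcal Mg>\gamma\tau\}. \tag{16}$$

Let $k=p/q\in(1,P/q)$. Choose $T$ large, and then $\gamma$ small, so that $CT^k(\gamma/T+T^{-P/q})\le\frac12$. The integral $I(\ell)=\int_0^\ell k\tau^{k-1}\sigma(E_\tau)\,d\tau$ is finite by the weak $(1,1)$ bound. By (16),
$$I(\ell)\le I(T\ell)\le\tfrac12I(\ell)+C\|\mathcal Mg\|_k^k+(T\tau_0)^k\sigma(\partial\Omega),$$
where the last term is absent if $R_0=\infty$.

If $R_0<\infty$, then $\sigma(\partial\Omega)<\infty$. In that case $(D)_q$ and Hölder's inequality bound the last term by $C\|f\|_p^p$, with $C$ depending also on $D/R_0$. Absorbing $\frac12I(\ell)$ and letting $\ell\to\infty$ gives
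$$\|Nu_f\|_p^p\le\|\mathcal MF\|_k^k\le C\|f\|_p^p .$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

We build a translation invariant operator on a cylinder and transfer it to the half-space. An imaginary antisymmetric term creates a singular solution at the origin. A real antisymmetric term does not affect $p$-ellipticity, but forces enough decay at infinity to give solvability for all $p$ near $1$.

Auxiliary letters are reassigned in this section. Put
$$\beta=\frac{n-1}{p_*},\quad\beta_0=\frac{n-2}s,\quad H=2n-3,\quad a=\frac{(n-1)(n-2)}{s-2},\quad\gamma=\frac{2\sqrt{s-1}}s .$$
Then
$$0<\beta<\beta_0<\frac{n-2}2,\qquad H-\beta>n-1 . \tag{17}$$

### 5.1. The coefficients

Use coordinates $(t,\xi)\in\mathbb R\times\mathbb R^{n-1}$ with $\xi=(y,z,\xi')$, where $y,z\in\mathbb R$ and $\xi'$ is absent if $n=3$. For real vectors write $X\wedge Y=XY^{\mathsf T}-YX^{\mathsf T}$. Define
$$V=\beta_0e_t+ay\,e_y,\qquad S=I+(|V|^2-1)e_ze_z^{\mathsf T},$$
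$$\mathsf A=S+(n-1)y\;e_y\wedge e_t+i\gamma\;e_z\wedge V .$$

For scalar equations, complex linearity shows that it suffices to test $p$-ellipticity with $\omega=1$. For real vectors $X,Y$,
$$Q_p(1,X+iY)=(p-1)\,SX\cdot X+SY\cdot Y+p\gamma\big[Y_z(V\cdot X)-X_z(V\cdot Y)\big].$$
Since $V\perp e_z$, we have $SX\cdot X\ge(V\cdot X)^2/|V|^2+|V|^2X_z^2$. By Cauchy–Schwarz, the bracket is at most $(SX\cdot X)^{1/2}(SY\cdot Y)^{1/2}$ in absolute value. Equality holds when $X$ is parallel to $V$ and $Y$ is parallel to $e_z$.

So on any region where $y$ is bounded, $\mathsf A$ is $p$-elliptic exactly when $p\gamma<2\sqrt{p-1}$, that is, when
$$\frac s{s-1}<p<s. \tag{18}$$
In particular, it is elliptic there.

Let $\operatorname{div}_*F=e^{-(n-2)t}\operatorname{div}(e^{(n-2)t}F)$. Direct differentiation gives
$$\operatorname{div}_*\big(y(e_y\wedge e_t)\nabla u\big)=u_t-(n-2)y\,u_y,\qquad \operatorname{div}_*\big((e_z\wedge V)\nabla u\big)=-(s\beta_0^2+a)\,u_z .$$
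Hence
$$\operatorname{div}_*(\mathsf A\nabla u)=u_{tt}+Hu_t-\mathcal Tu, \tag{19}$$
where
$$\mathcal T=-\partial_y^2+(s-2)ay\,\partial_y-(\beta_0^2+a^2y^2)\partial_z^2-\Delta_{\xi'}+i\gamma(s\beta_0^2+a)\partial_z .$$

### 5.2. The cross-section

Let $U_R=\{|\xi|<R\}$ and $\varrho=e^{-(s-2)ay^2/2}$. With Dirichlet boundary conditions, $\mathcal T$ is self-adjoint in $L^2(U_R,\varrho\,d\xi)$, is bounded below, and has compact resolvent. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Hermitian product and norm of this space. Let $\mu(R)$ be the least eigenvalue.

Rescaling the Rayleigh quotient to the unit ball shows that $\mu$ is continuous. Poincaré's inequality shows that $\mu(R)\to+\infty$ as $R\to0$.

For large $R$, consider $Z=\exp(i\sqrt{s-1}\,z-ay^2/2)$. In $\mathcal TZ/Z$ the coefficient of $a^2y^2$ is $-1-(s-2)+(s-1)=0$. Thus $\mathcal TZ=\mu_\infty Z$, where
$$\begin{aligned}\mu_\infty&=a+(s-1)\beta_0^2-\frac{2(s-1)}s(s\beta_0^2+a)\\&=-(s-1)\beta_0^2-\frac{s-2}sa=-\beta_0(H-\beta_0).\end{aligned}$$
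Fix a nonzero real $\phi\in C_c^\infty(U_1)$ equal to $1$ near $0$, and put $\phi_R=\phi(\cdot/R)$. Integration by parts gives
$$(\mathcal T(\phi_RZ),\phi_RZ)=\mu_\infty\|\phi_RZ\|^2+\int S\nabla\phi_R\cdot\nabla\phi_R\,|Z|^2\varrho\,d\xi .$$
The weight $|Z|^2\varrho$ is a Gaussian in $y$ alone. So the last integral is $O(R^{n-4})$, while $\|\phi_RZ\|^2\ge cR^{n-2}$. By (17),
$$\limsup_{R\to\infty}\mu(R)\le-\beta_0(H-\beta_0)<-\beta(H-\beta).$$
We may therefore fix $R$ such that
$$\mu(R)=-\beta(H-\beta).$$

Write $U=U_R$. Let $Y_1,Y_2,\dots$ be an orthonormal basis of eigenfunctions, with eigenvalues $\mu(R)=\mu_1\le\mu_2\le\cdots$. The roots $\alpha_k^\pm$ of $\alpha^2+H\alpha=\mu_k$ are real and satisfy
$$\alpha_k^+\ge\alpha_1^+=-\beta>-\frac{n-2}2>\beta-H=\alpha_1^-\ge\alpha_k^- . \tag{20}$$

### 5.3. Transfer to the half-space

Let $\Theta$ be a smooth diffeomorphism of $\overline U$ onto the closed upper unit hemisphere, for example a rescaled inverse stereographic projection. Put $\Phi(t,\xi)=e^t\Theta(\xi)$ and define $A$ by
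$$A\circ\Phi=e^{(n-2)t}\,|\det D\Phi|^{-1}\,D\Phi\;\mathsf A\;D\Phi^{\mathsf T}.$$
The powers of $e^t$ cancel, so $A$ is smooth and homogeneous of degree zero on $\overline{\mathbb R^n_+}\setminus\{0\}$. Its imaginary part is antisymmetric. Real congruences and positive scalar factors preserve $p$-ellipticity, so (18) gives $p_0(A)=s$.

We identify $u$ with $u\circ\Phi$, so that $t=\log|x|$. By a change of variables, $Lu=\operatorname{div}(A\nabla u)=0$ exactly when (19) vanishes.

Energy solutions exist and are unique by the Lax–Milgram lemma. They are smooth on $\mathbb R\times\overline U$. Hardy's inequality gives
$$\int_{\mathbb R} e^{(n-2)t}\|u(t,\cdot)\|^2dt\le C\int_{\mathbb R^n_+}|u|^2|x|^{-2}dx<\infty . \tag{21}$$

Suppose that $f$ is supported in $\{|t|<1\}$. Let $u=u_f$ and $u_k(t)=(u(t,\cdot),Y_k)$. For $|t|>1$ we have $u_k''+Hu_k'=\mu_ku_k$. By (20) and (21),
$$u_k=c_k^+e^{\alpha_k^+t}\quad(t<-1),\qquad u_k=c_k^-e^{\alpha_k^-t}\quad(t>1). \tag{22}$$

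### 5.4. Solvability for $1<p<p_*$

We use the classical Poisson kernel bound for systems with smooth coefficients; see [AL]. Let $O\subset\mathbb R^n$ be a bounded smooth domain, and let $A\in C^\infty(\overline O)$ be elliptic. Then the solution of $Lv=0$ with smooth boundary values $f$ satisfies
$$|v(x)|\le C\int_{\partial O}\frac{\operatorname{dist}(x,\partial O)}{|x-x'|^n}\,|f(x')|\,d\sigma(x'). \tag{23}$$

Let $\mathcal P$ be the harmonic Poisson integral in $\mathbb R^n_+$, and put $\mathsf k(r)=\min(r^{-\beta},r^{1-n})$. We claim that for $f$ supported in $\{|t|<1\}$,
$$|u_f(x)|\le C\,\mathcal P|f|(x)+C\,\mathsf k(|x|)\,\|f\|_{L^1(\sigma)} . \tag{24}$$

Fix a smooth domain $O$ with $\mathbb R^n_+\cap\{|t|<4\}\subset O\subset\mathbb R^n_+\cap\{|t|<5\}$. Solve $Lv=0$ in $O$ with $v=f$ on $\partial O$. By (23), $|v|\le C\mathcal P|f|$. In particular, $|v|\le C\|f\|_1$ where $|t|\ge3/2$. There $v$ vanishes on the flat boundary, so Schauder estimates give $|\nabla v|\le C\|f\|_1$ for $2\le|t|\le3$.

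Let $\zeta(t)$ be a smooth cutoff equal to $1$ for $|t|\le2$ and supported in $|t|<3$. Then $u_f-\zeta v\in\dot W_0^{1,2}$. Moreover, $L(u_f-\zeta v)$ is supported in $\{2\le|t|\le3\}$ and is bounded by $C\|f\|_1$. The energy estimate and local regularity up to the boundary give
$$|u_f-\zeta v|\le C\|f\|_1\qquad(|t|\le4).$$
This proves (24) for $|t|\le4$. It also gives $\|u_f(\pm3,\cdot)\|\le C\|f\|_1$. By (20), (22) and Parseval's identity,
$$\|u_f(t,\cdot)\|\le C\|f\|_1\begin{cases}e^{-\beta t},&t\le-3,\\ e^{(\beta-H)t},&t\ge3.\end{cases}$$
The local boundedness estimate on $(t-1,t+1)\times U$ is uniform in $t$, by translation invariance. It turns these bounds into pointwise bounds for $|t|\ge4$. Since $H-\beta>n-1$, (24) follows.

Now let $f\in C_c^\infty(\mathbb R^n)$ be arbitrary. Take a smooth partition of unity $\sum_j\theta(t-j)=1$ with $\theta\ge0$ supported in $(-1,1)$. Since $n\ge3$, the series $\sum_j\theta(t-j)f$ converges to $f$ in $W^{1,2}$. The corresponding solutions therefore converge to $u_f$ in $L^2_{\rm loc}$. Rescale (24) and sum over $j$ to get
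$$|u_f(x)|\le C\,\mathcal P|f|(x)+C\,\mathcal Kf(|x|),\qquad \mathcal Kf(r)=\int_{\mathbb R^{n-1}}\mathsf k\Big(\frac r{|x'|}\Big)\frac{|f(x')|}{|x'|^{n-1}}\,dx' .$$

Every point $x$ that enters the averages defining $Nu_f(x_0)$ satisfies $|x-x_0|<5x_n$, and hence $|x|\ge|x_0|/6$. Since $\mathsf k$ is decreasing and $\mathsf k(r/6)\le C\mathsf k(r)$,
$$Nu_f(x_0)\le C\,\mathcal Mf(x_0)+C\,\mathcal Kf(|x_0|).$$
In polar coordinates, $\mathcal K$ is a convolution on the multiplicative group $(0,\infty)$. By Young's inequality it is bounded on $L^p(\mathbb R^{n-1})$ if
$$\int_0^\infty\mathsf k(r)\,r^{(n-1)/p}\,\frac{dr}r<\infty .$$
This holds when $\beta<(n-1)/p<n-1$. Thus $(D)_p$ holds for $1<p<p_*$.

### 5.5. Failure for $p\ge p_*$

Let $g=\mathbf n\cdot S\nabla Y_1$ on $\partial U$, where $\mathbf n$ is the outer normal. Then $g\not\equiv0$. Otherwise the extension of $Y_1$ by zero would solve $(\mathcal T-\mu_1)Y_1=0$ in all of $\mathbb R^{n-1}$. This equation is elliptic with polynomial coefficients, so its solutions are real analytic, and $Y_1$ would vanish.

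Choose a smooth $f$ supported in $\{|t|<1\}$ with boundary values $\theta(t)g(\xi)$, and let $u=u_f$. Green's formula on $U$ gives
$$u_1''+Hu_1'-\mu_1u_1=(\mathcal Tu,Y_1)-(u,\mathcal TY_1)=c\,\theta(t),\qquad c=\int_{\partial U}|g|^2\varrho>0 .$$
Put $J=e^{\beta t}\big(u_1'+(H-\beta)u_1\big)$. Since $\mu_1=-\beta(H-\beta)$, we have $J'=c\,e^{\beta t}\theta$. By (22), $J=0$ for $t>1$. Hence $J\ne0$ for $t<-1$, so $c_1^+\neq0$ and
$$\|u(t,\cdot)\|\ge|c_1^+|\,e^{-\beta t}\qquad(t<-1).$$

It follows that $\int_{B(0,\rho)\cap\mathbb R^n_+}|u|^2\ge c'\rho^{n-2\beta}$ for small $\rho$. Let $p\ge p_*$; note that $p_*>2$. By (14) with $k=2$ and Hölder's inequality,
$$\int_{\Delta(0,6\rho)}(Nu)^p\,d\sigma\ge c''\rho^{\,n-1-\beta p}\ge c''>0$$
for all small $\rho$. If $Nu$ belonged to $L^p$, the left side would tend to $0$ as $\rho\to0$. So $Nu\notin L^p$, although $f$ is smooth and compactly supported. Thus $(D)_p$ fails, and Theorem B is proved. ∎

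The Corollary follows by combining Theorems A and B.
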